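# A short proof of energy decay, and the sharp rate, for a nonlocal porous medium system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daus, Gualdani and Zamponi proved that the energy of weak solutions of $\partial_tu=\operatorname{div}(u\nabla p)$, $\partial_tp+(-\Delta)^sp=u^2$ in $\mathbb R^3$, $3/4\le s<1$, is $O(t^{-\lambda})$ for an explicit $\lambda\le 1/13$. We give a one-page proof of the stronger bound $O(t^{-1/4})$. It needs no moment assumption and includes $s=1$. Applying the same estimates on dyadic time intervals shows that the exact rate is $t^{-3/(8-2s)}$ for every solution of positive mass.

## 1. Introduction

### Setting

Let $3/4\le s\le1$ and $L=(-\Delta)^s$. Caffarelli, Gualdani and Zamponi [2] introduced the system

$$
\partial_tu=\operatorname{div}(u\nabla p),\qquad \partial_tp=-Lp+u^2\qquad\text{in }\mathbb R^3\times(0,\infty). \tag{1}
$$

Write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$. The energy and the dissipation are

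$$
H(t)=\|u(t)\|_2^2+\tfrac12\|\nabla p(t)\|_2^2,\qquad D(t)=\|(-\Delta)^{s/2}\nabla p(t)\|_2^2 .
$$

The data satisfy $0\le u_0\in L^1\cap L^2$, $p_0\in L^1$ and $\nabla p_0\in L^2$. We set $M=\|u_0\|_1$.

A *weak solution* is a pair $(u,p)$ with $u\ge0$ and

$$
u\in L^\infty(0,T;L^1\cap L^2),\qquad p\in L^\infty(0,T;H^1)\cap L^2(0,T;H^{1+s})\qquad\text{for all }T>0,
$$

which solves (1) and attains the data in the sense of distributions, and which satisfies the energy inequality

$$
H(b)+\int_a^bD\,dt\le H(a)\qquad\text{for }a=0\text{ and a.e. }a>0,\text{ and all }b\ge a. \tag{E}
$$

Since $L^1\subset H^{-2}$, both right-hand sides in (1) lie in $L^\infty(0,T;H^{-3})$. Hence $u$ and $p$ have representatives that are locally Lipschitz in time with values in $H^{-3}$, and weakly continuous in $L^2$ and $H^1$ respectively. We always use these representatives.

This class contains the solutions studied by Daus, Gualdani and Zamponi [3]. The regularity and the weak formulation above follow from those of [2, Theorem 1], reproduced as [3, Theorem 3]. That statement does not display an energy inequality, but [3, §1] specifies that the notion of weak solution includes one. The decay proof in [3] uses the energy law $H'+D=0$ throughout, and the monotonicity of $H$ in its last step. Condition (E) is a weakened form of that law.

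### Previous results

The best previous result for (1) that I know of is the following.

**Theorem A** ([3, Theorem 1]). *Let $3/4\le s<1$. Let $(u,p)$ be a weak solution in the sense of [2, 3], so that in particular $\int|x|u_0\,dx<\infty$. Assume also that $\int|x||\nabla p_0|^2dx<\infty$. Then*

$$
H(t)\le Ct^{-\lambda}\quad(t>1),\qquad \lambda=\frac{3(1-s)}{2s(5+2s)} .
$$

I know of no proof other than the original one. It first bounds the weighted energy $\int|x|(u^2+\frac12|\nabla p|^2)\,dx$. This takes growth estimates for $\|p\|_1$, $\|p\|_2$ and $\iint u^3$, and an estimate for the commutator of $(-\Delta)^{s/2}$ with $|x|$. It then uses a space-time Fourier representation of $\iint\nabla u^2\cdot\nabla p$, imported from [2], and optimizes cutoffs in frequency and in space.

For the parabolic-elliptic model, in which $\partial_tp$ is dropped and $s<1$, Biler, Imbert and Karch [1, Theorems 2.2 and 2.6] constructed solutions with $\|u(t)\|_2^2\le Ct^{-3/(8-2s)}$. They also found self-similar solutions that attain this rate. As noted in [2, 3], the Stroock–Varopoulos method used for that model does not apply to (1).

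### New results

Throughout, $C$ denotes constants that depend only on $s$, $M$, $\|p_0\|_1$ and $H(0)$.

**Theorem 1.** *Let $3/4\le s\le1$. Every weak solution satisfies $H(t)\le Ct^{-1/4}$ for $t\ge1$.*

The exponent $\lambda$ decreases in $s$ and equals $1/13$ at $s=3/4$. So **Theorem 1 contains Theorem A**, including its consequence that $(u,\nabla p)\to(0,0)$ in $L^2$ at the rate $t^{-\lambda/2}$.

The whole proof is in Section 2. It uses no weights, commutators or Fourier analysis in time, and no estimate is quoted from [2] or [3]. Its deepest tool is the Sobolev inequality.

Section 3, which is not needed for Theorem A, finds the exact rate.

**Theorem 2.** *Let $3/4\le s\le1$ and $\beta=3/(8-2s)$. Every weak solution satisfies $H(t)\le Ct^{-\beta}$ for $t\ge1$. If $M>0$, there is also $c>0$, depending on $s$ and the data, such that*

$$
c\,t^{-\beta}\le\|u(t)\|_2^2\le H(t)\le Ct^{-\beta}\qquad(t\ge1).
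$$

### The idea

The time derivative of $\int up\,dx$ contains the term $\int u^3dx$. This identity, and the bounds for its two error terms, appear in the proof of [3, Lemma 1], which credits [2] with a first bound on $\iint u^3$. There the boundary term is estimated by $\|u(T)\|_2\|p(T)\|_2\le CT$. The result, $\int_0^T\|u\|_3^3\,dt\le CT$, gives no decay and serves only as an input to the weighted estimate.

Our observation is that the boundary term is *bounded*, because $|\int up\,dx|\le\|u\|_{6/5}\|p\|_6$. The cubic integral therefore grows at most like $T^{1/2}$. Since $\|u\|_2^4\le M\|u\|_3^3$, this already forces $u$ to decay. For the pressure we use the classical splitting into low and high frequencies, as in Nash [4] and Schonbek [5].

## 2. Proof of Theorem 1

**Basic bounds.** Fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Testing the equation for $u$ with $\chi(x/R)$ gives

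$$
\Big|\int\big(u(t)-u_0\big)\chi(x/R)\,dx\Big|\le\frac CR\int_0^t\|u\nabla p\|_1\,d\tau . \tag{2}
$$

The last integral is finite, so letting $R\to\infty$ gives $\|u(t)\|_1=M$. With (E) and interpolation between $L^1$ and $L^2$, we obtain for all $t\ge0$

$$
\|u(t)\|_r\le C\quad(1\le r\le2),\qquad\|\nabla p(t)\|_2\le C,\qquad\int_0^\infty D\,d\tau\le C. \tag{3}
$$

The Sobolev inequality [6, Chapter V] states that $\|f\|_{6/(3-2\sigma)}\le C_\sigma\|(-\Delta)^{\sigma/2}f\|_2$ for $f\in H^\sigma(\mathbb R^3)$ and $0\le\sigma<3/2$. Taking $\sigma=1$, $s$ and $1-s$ gives

$$
\|p\|_6\le C,\qquad\|\nabla p\|_{6/(3-2s)}\le CD^{1/2},\qquad\|Lp\|_{6/(1+2s)}\le CD^{1/2}. \tag{4}
$$

**Step 1: the density.** Let $J$ be convolution in $x$ with a standard even, nonnegative mollifier of width $\varepsilon$. Then $Ju$ is locally Lipschitz in time with values in $H^3$, so the product rule applies to $\int p\,Ju\,dx=\int u\,Jp\,dx$. By (1),

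$$
\int u^2Ju\,dx=\frac{d}{dt}\int u\,Jp\,dx+\int u\,\nabla p\cdot J\nabla p\,dx+\int u\,JLp\,dx .
$$

The operator $J$ is a contraction on every $L^q$. Hence Hölder's inequality and (4) give, uniformly in $\varepsilon$,

$$
\begin{aligned}
\Big|\int u\,Jp\,dx\Big|&\le C\|u\|_{6/5},\\
\Big|\int u\,\nabla p\cdot J\nabla p\,dx\Big|&\le C\|u\|_{3/(2s)}\,D,\\
\Big|\int u\,JLp\,dx\Big|&\le C\|u\|_{6/(5-2s)}\,D^{1/2}.
\end{aligned}
$$

Because $3/4\le s\le1$, the three exponents of $u$ lie in $[1,2]$, so these norms are bounded by (3). Integrate the identity over $[a,b]$ and let $\varepsilon\to0$. Since $0\le u^2Ju\to u^3$ a.e., Fatou's lemma gives

$$
\int_a^b\|u\|_3^3\,dt\le C+C\int_a^b\|u\|_{6/(5-2s)}\,D^{1/2}dt\qquad(0\le a<b). \tag{5}
$$

By (3) and Cauchy–Schwarz, it follows that $\int_0^T\|u\|_3^3\,dt\le CT^{1/2}$ for $T\ge1$. Cauchy–Schwarz also gives $\|u\|_2^4\le M\|u\|_3^3$. Therefore

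$$
\frac1T\int_0^T\|u\|_2^2\,dt\le\Big(\frac MT\int_0^T\|u\|_3^3\,dt\Big)^{1/2}\le CT^{-1/4}. \tag{6}
$$

**Step 2: the pressure.** Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. On $\{|\xi|\le1\}$ the equation for $p$ is the linear ODE

$$
\partial_t\hat p+|\xi|^{2s}\hat p=\widehat{u^2},
$$

and $|\widehat{u^2}|\le\|u\|_2^2\le H(0)$. Solving it gives

$$
|\hat p(\xi,t)|\le\|p_0\|_1+H(0)\,|\xi|^{-2s}\le C|\xi|^{-2}\qquad\text{for a.e. }|\xi|\le1 .
$$

Now apply Plancherel's theorem and split the integral at $|\xi|=\rho\in(0,1]$:

$$
\|\nabla p\|_2^2\le C\int_{|\xi|\le\rho}|\xi|^{-2}d\xi+\rho^{-2s}D\le C\rho+\rho^{-2}D. \tag{7}
$$

With $\rho=T^{-1/3}$, this and (3) give $\frac1T\int_0^T\|\nabla p\|_2^2\,dt\le CT^{-1/3}$.

**Conclusion.** By (E), $H(T)\le H(t)$ for a.e. $t<T$. Steps 1 and 2 therefore give

$$
H(T)\le\frac1T\int_0^TH\,dt\le CT^{-1/4}\qquad(T\ge1).
$$

This proves Theorem 1, and with it Theorem A. ∎

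*Remark.* The proof uses (E) only through the monotonicity of $H$ and the bound $\int_0^\infty D\,dt\le H(0)$. Both are also used in [3]. The averaged estimate $\frac1T\int_0^TH\,dt\le CT^{-1/4}$ needs (E) only for $a=0$.

## 3. The sharp rate: proof of Theorem 2

Let $T\ge1$ and $h(T)=\sup_{t\ge T}H(t)\le H(0)$. Apply (E) first with admissible times $a\downarrow T$, and then with a.e. $a\in(T,2T)$. This gives

$$
\int_T^{2T}D\,dt\le h(T),\qquad h(2T)\le\frac1T\int_T^{2T}H\,dt. \tag{8}
$$

For $t\ge T$ and $1\le r\le2$, interpolation gives $\|u(t)\|_r\le M^{2/r-1}h(T)^{1-1/r}$. By Cauchy–Schwarz and (8),

$$
\int_T^{2T}\|u\|_r\,D^{1/2}dt\le CT^{1/2}\,h(T)^{3/2-1/r}. \tag{9}
$$

**Upper bound.** Inserting (9) with $r=6/(5-2s)$ into (5) gives

$$
\int_T^{2T}\|u\|_3^3\,dt\le C+CT^{1/2}h(T)^{(2+s)/3}.
$$

As in (6), it follows that

$$
\frac1T\int_T^{2T}\|u\|_2^2\,dt\le CT^{-1/2}+CT^{-1/4}h(T)^{(2+s)/6}\le\tfrac16h(T)+CT^{-\beta}.
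$$

The last step is Young's inequality with exponents $\frac6{2+s}$ and $\frac6{4-s}$, together with $\frac14\cdot\frac6{4-s}=\beta\le\frac12$.

Next, (7) with $\rho=T^{-1/2}$ and (8) give

$$
\frac1T\int_T^{2T}\tfrac12\|\nabla p\|_2^2\,dt\le\tfrac12h(T)+CT^{-1/2}.
$$

Adding the two estimates and using (8), we obtain

$$
h(2T)\le\tfrac23\,h(T)+CT^{-\beta}.
$$

So $y_k=2^{k\beta}h(2^k)$ satisfies $y_0\le H(0)$ and $y_{k+1}\le\frac{2\sqrt2}{3}y_k+C$. Since $2\sqrt2<3$, we have $y_k\le C$ for all $k\ge0$. As $h$ is nonincreasing,

$$
H(t)\le h(t)\le Ct^{-\beta}\qquad(t\ge1).
$$

**Lower bound.** We show that half of the mass stays in a ball of radius $O(t^{\beta/3})$. By (4) and Hölder's inequality, $\|u\nabla p\|_1\le C\|u\|_{6/(3+2s)}D^{1/2}$. Hence (9) and the upper bound give

$$
\int_T^{2T}\|u\nabla p\|_1\,dt\le CT^{1/2}h(T)^{1-s/3}\le CT^{\frac12-\frac{3-s}{8-2s}}=CT^{\beta/3}.
$$

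Summing over dyadic intervals, and using (3) on $[0,1]$, we get $\int_0^t\|u\nabla p\|_1\,d\tau\le Ct^{\beta/3}$ for $t\ge1$.

Take $R=Kt^{\beta/3}\ge K$ in (2). If $M>0$ and $K$ is large enough, independently of $t$, then

$$
\int_{B_{2R}}u(t)\,dx\ge\int_{B_K}u_0\,dx-\frac CK\ge\frac M2 .
$$

By Cauchy–Schwarz,

$$
\|u(t)\|_2^2\ge\frac{M^2}{4|B_{2R}|}=c\,t^{-\beta}.
$$

This proves Theorem 2. ∎

## References

[1] P. Biler, C. Imbert, G. Karch, *The nonlocal porous medium equation: Barenblatt profiles and other weak solutions*, Arch. Ration. Mech. Anal. 215 (2015), 497–529. Numbering follows arXiv:1302.7219.

[2] L. Caffarelli, M. Gualdani, N. Zamponi, *A non-local porous media equation*, arXiv:1805.08666v2 (2018). The three-dimensional results are cited as reported in [3]. A later version, *Existence of weak solutions to a continuity equation with space time nonlocal Darcy law*, treats $\mathbb R^2$.

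[3] E. S. Daus, M. Gualdani, N. Zamponi, *Longtime behavior and weak-strong uniqueness for a nonlocal porous media equation*, J. Differential Equations 268 (2020), 1820–1839. Statements and numbering follow arXiv:1812.07326.

[4] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[5] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985), 209–222.

[6] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
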